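\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the existence of linear resolutions in codimension two}
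\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G. Fl{\o}ystad conjectured that a locally Cohen--Macaulay subscheme of
codimension two in $\PP^k$, with a linear resolution of ranks $n$,
$2n+r$, $n+r+1$, exists whenever $n\le\binom{r+3-k}{2}$. For every
$k\ge 3$ and $r\ge k-1$, and in any characteristic, we construct such
a subscheme for all $n\le\lfloor (r+5-k)^2/4\rfloor-3$. In every
dimension, this proves the conjectured existence when $r\le k+1$ or
$n\le 9$, and it covers more than half of the conjectured range for
any $r$. For fixed $k$ and large $r$, the proportion that we cover is
asymptotically at least $(k-1)/(2k-3)$. We do not settle the
conjecture in full.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\KK$ be an algebraically closed field and let $n,r\ge 0$ be
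integers. We study complexes of matrices of linear forms on
$\PP^k=\PP^k_\KK$:
\begin{equation}\label{complex}
0\longrightarrow\OO_{\PP^k}(-2)^{n}\stackrel{\varphi}\longrightarrow
\OO_{\PP^k}(-1)^{2n+r}\stackrel{\psi}\longrightarrow
\OO_{\PP^k}^{\,n+r+1}.
\end{equation}
We say that (\ref{complex}) is a \emph{complex of type $(n,r)$} if
$\varphi$ is injective at every point and $\psi$ has rank $n+r$
outside a closed subset of codimension at least two. The cokernel of
$\psi$ is then a twisted ideal sheaf $\cI_X(r)$, where $X$ is locally
Cohen--Macaulay, of codimension two and of degree $\binom{r+1}2-n$.

If $n=0$, any general matrix $\psi$ will do, and $X$ is arithmetically
Cohen--Macaulay. If $n>0$, the two conditions compete with each other.
The map $\varphi$ has to be general enough to define a Steiner bundle,
and its transpose has to be special enough to have many linear
syzygies.

In \cite{Fl}, Fl{\o}ystad determines the ranks of all the linear
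monads on $\PP^k$; his theorem is extended to other varieties in
\cite{MMS}. In a monad the middle rank is at least the sum of the
outer ones. The complexes (\ref{complex}) are the first case in which
this inequality fails, and for them he proposes:

\begin{conj}[\cite{Fl}]\label{conj}
Let $k\ge 2$. A complex of type $(n,r)$ exists on $\PP^k$ if and only
if
$$n\le\binom{r+3-k}{2}.$$
\end{conj}

Here the binomial coefficient is zero if $r\le k-2$. The case $k=2$ is
verified in \cite{Fl}. If $k=3$ and $n=\binom r2$, then $X$ is a curve
of degree $r$ lying on no surface of degree $r-1$, and it has the
largest arithmetic genus possible for such a curve. Curves with these
invariants have only recently been shown to exist for all $r$, in
characteristic zero, by A. Sammartano and E. Schlesinger \cite{SS},
who proved a conjecture of \cite{BLS}.

For $k\ge 4$ there are some classical examples. General sections of
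$\Omega^1_{\PP^k}(2)$ give the type $(1,k-1)$, which for $k=4$ is that
of the elliptic quintic scroll. For $k\le 5$, the powers of the ideal
of $\PP^1\times\PP^2\subseteq\PP^5$ give the types $(\binom m2,2m)$
(see \cite{ABW}), where $n$ is about $r^2/8$. We know of no earlier
result covering a fixed proportion of the conjectured range in every
dimension.

This paper deals only with the existence part of the conjecture. For
positive integers $a$ and $j$ we put
$$\sigma_k(a)=\sum_{i=0}^{a-1}\max\{a-i(k-1),\,1\},\qquad
N_k(j)=\max_{1\le a\le j}\bigl\{(a+1)(j-a)+\sigma_k(a)\bigr\}.$$
Our result is the following:

\begin{thm}\label{main.thm}
Let $k\ge 3$ and $j=r+2-k\ge 1$. A complex of type $(n,r)$ exists on
$\PP^k$ for every $n$ with $0\le n\le N_k(j)$. In particular, it
exists if
$$0\le n\le\left\lfloor\frac{(r+5-k)^2}{4}\right\rfloor-3.$$
\end{thm}

The second bound, like the conjectured one, depends only on $r-k$ and
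is quadratic in it. The first values are:
$$\begin{array}{c|cccccc}
r-k & -1&0&1&2&3&4\\ \hline
\text{conjecture \ref{conj}} & 1&3&6&10&15&21\\
\text{theorem \ref{main.thm}} & 1&3&6&9&13&17
\end{array}$$

\begin{corol}\label{main.cor}
Let $k\ge 3$.
\begin{enumerate}
\item All the complexes predicted by conjecture \ref{conj} with
$r\le k+1$, or with $n\le 9$, exist.
\item A complex of type $(n,r)$ exists whenever
$n\le\frac12\binom{r+3-k}2$.
\item If $c<\frac{k-1}{2k-3}$ and $r$ is large enough, a complex of
type $(n,r)$ exists whenever $n\le c\binom{r+3-k}2$.
\end{enumerate}
\end{corol}

Thus we fall short of the whole conjecture: the first case that we do
not reach is $(n,r)=(10,k+2)$ (see remark \ref{limit}).

The complexes are built from vector bundles on $\PP^1$. Multiplication
of binary forms is a classical source of matrices of linear forms,
used in \cite{Schw}, \cite{OS} and \cite{Fl}. Here only two
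coordinates of $\PP^k$ act in this way. The other $k-1$ act through
general morphisms between bundles of higher rank, and through a
nilpotent twisted endomorphism of one of these bundles. Morphisms
commute with multiplication by binary forms, so the equation
$\psi\varphi=0$ puts no condition on them. The injectivity of
$\varphi$ then follows from an estimate for the codimension of a
degeneracy locus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $k\ge 3$. We first recall how the subscheme $X$ arises.

\begin{lemma}\label{hilbert.burch}
For a complex of type $(n,r)$ we have $\coker\psi\simeq\cI_X(r)$,
where $X$ is either empty or locally Cohen--Macaulay of pure
codimension two, and $\deg X=\binom{r+1}2-n$. If $S$ is the coordinate
ring of $\PP^k$, the homogeneous ideal of $X$ has the resolution
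$$0\rightarrow S(-r-2)^n\rightarrow S(-r-1)^{2n+r}\rightarrow
S(-r)^{n+r+1}\rightarrow I_X\rightarrow 0.$$
\end{lemma}

\begin{proof}
The sheaf $\cF=\coker\varphi$ is locally free, of rank $n+r$ and with
$c_1(\cF)=-r$. The first assertion is the Hilbert--Burch theorem
(\cite{Eis}, theorem 20.15), applied locally to
$\cF\to\OO_{\PP^k}^{\,n+r+1}$. Computing $\ch_2(\cI_X(r))$ from
(\ref{complex}) we get $r^2/2-\deg X=2n-(2n+r)/2$, which gives the
degree. Since $k\ge3$, we have $\HH^1(\cF(i))=0$ for all $i$, and the
resolution is obtained by taking the sections of all the twists.
\end{proof}

The next lemma allows us to ignore the rank of the last term and to
test exactness on a single line.

\begin{lemma}\label{reduction}
Let $I$, $W$, $U$ be finite dimensional vector spaces with $\dim I=n$
and $\dim W=2n+r_0$, where $r_0\ge 0$. Let
$$I\otimes\OO_{\PP^k}(-2)\stackrel\varphi\longrightarrow
W\otimes\OO_{\PP^k}(-1)\stackrel\psi\longrightarrow
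U\otimes\OO_{\PP^k}$$
be a complex such that:
\begin{enumerate}
\item $\varphi$ is injective at every point of $\PP^k$;
\item there is a line $\Lambda\subseteq\PP^k$ at every point of which
the sequence of fibres $I\to W\to U$ is exact.
\end{enumerate}
Then a complex of type $(n,r)$ exists for every $r\ge r_0$.
\end{lemma}

\begin{proof}
We add to $\psi$, as direct summands, $r-r_0$ copies of the Euler
inclusion $\OO_{\PP^k}(-1)\to\OO_{\PP^k}^{\,k+1}$. Both hypotheses are
preserved, so we may assume $r=r_0$. Enlarging $U$, we may also assume
$\dim U\ge n+r+1$.

At each $p\in\Lambda$ the image of $\psi$ has dimension $n+r$. The
union of these images is a cone in $U$ of dimension at most $n+r+1$.
Hence a general subspace $U'\subseteq U$ of codimension $n+r+1$ meets
it only at the origin. The composition of $\psi$ with $U\to U/U'$ has
rank $n+r$ along $\Lambda$. The closed set where its rank is smaller
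is disjoint from a line, so it has codimension at least two.
\end{proof}

For $I=W=0$ the lemma gives the types $(0,r)$.

A vector bundle $\cE$ on $\PP^1$ is \emph{balanced} if the degrees of
its summands differ by at most one; in this case $\Ext^1(\cE,\cE)=0$.
For coherent sheaves on $\PP^1$ we write
\begin{align*}
\chi(\cE,\cC)&=\dim\Hom(\cE,\cC)-\dim\Ext^1(\cE,\cC)\\
&=\rank\cE\,\rank\cC+\rank\cE\,\deg\cC-\rank\cC\,\deg\cE.
\end{align*}
This is a bilinear form on the Grothendieck group. The proof of the
following estimate is the usual count of morphisms with a given image,
familiar from the theory of quiver representations (cf. \cite{Scho}).

\begin{prop}\label{square}
Let $\cE$ and $\cC$ be balanced bundles of the same positive rank on
$\PP^1$, with $\delta=\deg\cC-\deg\cE\ge 0$. The morphisms that are
not injective as maps of sheaves have codimension at least $\delta+1$
in $\Hom(\cE,\cC)$.
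\end{prop}

\begin{proof}
The image of such a morphism is a bundle $\cJ$ of rank
$\rank\cE-\rho$, with $\rho\ge 1$. The degrees of the summands of
$\cJ$ lie between the least degree of a summand of $\cE$ and the
greatest degree of a summand of $\cC$. Hence only finitely many
isomorphism classes occur. We fix one of them and we denote by
$Z_\cJ$ the set of morphisms with image isomorphic to $\cJ$.

Since $\Ext^2$ vanishes on $\PP^1$, the space $\Ext^1(\cE,\cJ)$ is a
quotient of $\Ext^1(\cE,\cE)$, and $\Ext^1(\cJ,\cC)$ is a quotient of
$\Ext^1(\cC,\cC)$. So both are zero. Each element of $Z_\cJ$ is the
composition of a surjection $\cE\to\cJ$ and an injection $\cJ\to\cC$.
The group $\Aut(\cJ)$ acts freely on such pairs without changing the
composition, and its dimension is at least $\chi(\cJ,\cJ)$. Therefore
\begin{align*}
\dim Z_\cJ&\le\chi(\cE,\cJ)+\chi(\cJ,\cC)-\chi(\cJ,\cJ)\\
&=\chi(\cE,\cC)-\chi\bigl([\cE]-[\cJ],\,[\cC]-[\cJ]\bigr).
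\end{align*}
The two classes in the last term have rank $\rho$ and their degrees
differ by $\delta$. Thus that term equals
$\rho^2+\rho\delta\ge\delta+1$. We conclude because
$\chi(\cE,\cC)\le\dim\Hom(\cE,\cC)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of theorem \ref{main.thm}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We will deduce theorem \ref{main.thm} from the following statement:

\begin{thm}\label{construction}
Let $a\ge 1$, $b\ge 0$ and $0\le m\le\sigma_k(a)$. Then a complex of
type $\bigl((a+1)b+m,\ r\bigr)$ exists on $\PP^k$ for every
$r\ge a+b+k-2$.
\end{thm}

In this section $\OO(i)$ denotes $\OO_{\PP^1}(i)$, and $s,t$ is a
basis of $\HH^0(\OO(1))$. We use the same letter for a morphism of
bundles, for its twists and for the maps induced on sections. We
consider three bundles on $\PP^1$:
$$\cA=\OO(a)^b,\qquad
\cB=\bigoplus_{i=0}^{a-1}\cB_i,\qquad
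\cC=\bigoplus_{i=0}^{b}\OO(a+c_i).$$
Here $\cB_i=\OO(a_i)$ with $a_i=\max\{a-1-i(k-1),\,0\}$, and
$c_0,\dots,c_b$ are non-negative integers that differ by at most one
and have sum $k-3$. Thus
\begin{equation}\label{dimensions}
\begin{aligned}
h^0(\cA)&=(a+1)b, & h^0(\cC)&=(a+1)(b+1)+k-3,\\
h^0(\cB)&=\sigma_k(a), & h^0(\cB(-1))&=\sigma_k(a)-a.
\end{aligned}
\end{equation}
Our space of parameters is
$$M=\Hom(\cA,\cC)\oplus\Hom(\cB,\cC)\oplus\Hom(\cB,\cB(-1)).$$
For $v=(f,g,e)\in M$, let $e_{il}:\cB_l\to\cB_i(-1)$ be the components
of $e$. The sequence $(a_i)$ is non-increasing, so
\begin{equation}\label{triangular}
e_{il}=0\qquad\text{if } l\le i.
\end{equation}
To $v$ we attach the linear map
\begin{gather*}
\Phi_v:\HH^0(\cA)\oplus\HH^0(\cB)\longrightarrow
\HH^0(\cC)\oplus\HH^0(\cB(-1)),\\
\Phi_v(h,u)=(fh+gu,\ eu).
\end{gather*}
The construction rests on the next lemma.

\begin{lemma}\label{main.lemma}
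The closed cone $D=\{v\in M\mid\Phi_v\text{ is not injective}\}$ has
codimension at least $k-1$ in $M$.
\end{lemma}

\begin{proof}
Let $v\in D$ and let $(h,u)\ne0$ be in the kernel of $\Phi_v$. We
write $u=(u_0,\dots,u_{a-1})$ with $u_i\in\HH^0(\cB_i)$. There are
three cases, and we show that each of them confines $v$ to a set of
codimension at least $k-1$.

\medskip
I. \emph{$u_i=0$ for all $i\ge 1$.}

The morphism $(f,g|_{\cB_0}):\OO(a)^b\oplus\OO(a-1)\to\cC$ kills a
non-zero section, so it is not injective. Its source and its target
are balanced of rank $b+1$, and their degrees differ by $k-2$. The
projection $M\to\Hom(\cA\oplus\cB_0,\cC)$ is linear and surjective.
Hence proposition \ref{square} gives codimension at least $k-1$.

\medskip
In the other two cases, let $i\ge 1$ be the largest index with
$u_i\ne0$.

\medskip
II. \emph{$a_i>0$.}

Then $a_{i-1}=a_i+k-1$, so $e_{i-1,i}$ is a binary form of degree
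$k-2$. By (\ref{triangular}) and by the choice of $i$, the component
of $eu$ in $\cB_{i-1}(-1)$ is $e_{i-1,i}u_i$. Therefore
$e_{i-1,i}=0$, and this defines a linear subspace of $M$ of
codimension $k-1$.

\medskip
III. \emph{$a_i=0$.}

Then $u_i$ is a non-zero constant. For a fixed pair $(h,u)$ of this
kind, the linear map $v\mapsto\Phi_v(h,u)$ is surjective. To see this,
take $f=0$, and take $g$ and $e$ arbitrary on $\cB_i=\OO$ and zero on
the other summands. So $(h,u)$ imposes $h^0(\cC)+h^0(\cB(-1))$
independent conditions on $v$. Up to scalars, these pairs vary in a
family of dimension at most $h^0(\cA)+h^0(\cB)-1$. By
(\ref{dimensions}), the codimension is at least
$$h^0(\cC)+h^0(\cB(-1))-h^0(\cA)-h^0(\cB)+1=(a+k-2)-a+1=k-1.\qedhere$$
\end{proof}

We can now choose the morphisms that will define the complex.

\begin{lemma}\label{choice}
There exist $v_i=(f_i,g_i,e_i)\in M$, for $i=1,\dots,k-1$, such that:
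\begin{enumerate}
\item $\sum z_iv_i\notin D$ for every non-zero
$(z_1,\dots,z_{k-1})\in\KK^{k-1}$;
\item for every $(x,y)\neq(0,0)$, the morphism $xf_1+yf_2$ is
injective on the fibre of $\cA$ at the zero of $xs+yt$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check that each condition holds for a general point of $M^{k-1}$.

For a fixed $z\in\PP^{k-2}$, the map $(v_i)\mapsto\sum z_iv_i$ is
linear and surjective. By lemma \ref{main.lemma}, the inverse image of
$D$ has codimension at least $k-1$. As $z$ varies, these inverse
images sweep out a set of codimension at least one. This proves (1).

Condition (2) is empty if $b=0$. Otherwise we fix $(x:y)\in\PP^1$ and
we denote by $p$ the zero of $xs+yt$. Since all the $c_i$ are
non-negative, $\cA^*\otimes\cC$ is globally generated. So the linear
map sending $(v_i)$ to the value of $xf_1+yf_2$ at $p$ is onto the
space of $(b+1)\times b$ matrices. In that space the matrices of rank
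less than $b$ have codimension two. Since $(x:y)$ varies in a curve,
(2) follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{construction}]
For $e\in\Hom(\cB,\cB(-1))$, the products $se$ and $te$ are
endomorphisms of $\cB$. They commute, because both compositions are
equal to $st\,e^2$. By (\ref{triangular}) they send $\cB_l$ into
$\bigoplus_{i<l}\cB_i$, and in particular they are nilpotent.

Since $0\le m\le h^0(\cB)$, there are an index $l$ and a subspace $T$
of dimension $m$ with
$$\bigoplus_{i<l}\HH^0(\cB_i)\subseteq T\subseteq
\bigoplus_{i\le l}\HH^0(\cB_i).$$
This subspace is invariant under $se$ and $te$ for every $e$. We set
\begin{align*}
I&=\HH^0(\cA)\oplus T,\\
W&=\HH^0(\cA(1))\oplus T\oplus T\oplus\HH^0(\cC),\\
U&=T\oplus\HH^0(\cC(1)).
\end{align*}
By (\ref{dimensions}) we have $\dim I=(a+1)b+m$ and
$$\dim W-2\dim I=(a+2)b+(a+1)(b+1)+k-3-2(a+1)b=a+b+k-2.$$

Let $x,y,z_1,\dots,z_{k-1}$ be coordinates on $\PP^k$ and let
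$v_1,\dots,v_{k-1}$ be as in lemma \ref{choice}. We put
$$v=(f,g,e)=\sum z_iv_i,\qquad \ell=xs+yt,\qquad
P=x-te,\qquad Q=y+se.$$
All of these depend linearly on the coordinates. The endomorphisms $P$
and $Q$ of $T$ satisfy
\begin{equation}\label{identities}
PQ=QP,\qquad s\,Pu+t\,Qu=\ell u\quad\text{for all }u\in T.
\end{equation}
Moreover $P$ is invertible if $x\ne0$, and $Q$ is invertible if
$y\ne0$. We define two matrices of linear forms, $\varphi:I\to W$ and
$\psi:W\to U$, by
\begin{align*}
\varphi(h,u)&=\bigl(\ell h,\ Pu,\ Qu,\ fh+gu\bigr),\\
\psi(w_0,w_1,w_2,w_3)&=
\bigl(Qw_1-Pw_2,\ fw_0+g(sw_1+tw_2)-\ell w_3\bigr).
\end{align*}
Since $f$ and $g$ commute with multiplication by $\ell$, the
identities (\ref{identities}) give
$$\psi\varphi(h,u)=
\bigl(QPu-PQu,\ f(\ell h)+g(\ell u)-\ell(fh+gu)\bigr)=0.$$
It remains to verify the two hypotheses of lemma \ref{reduction}.

We begin with the injectivity of $\varphi$. Suppose that
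$\varphi(h,u)=0$ at some point of $\PP^k$. If $(x,y)\ne(0,0)$, then
$\ell h=0$ gives $h=0$, and $u=0$ because one of $P$, $Q$ is
invertible. If $x=y=0$, then $z\ne 0$ and the equations become
$$t\,eu=s\,eu=0,\qquad fh+gu=0.$$
They say that $\Phi_v(h,u)=0$. By lemma \ref{choice}(1) we have
$v\notin D$, so again $(h,u)=0$.

We now prove exactness along the line
$$\Lambda=\{z_1=x,\ z_2=y,\ z_3=\dots=z_{k-1}=0\}.$$
At a point of $\Lambda$ we have $(x,y)\ne(0,0)$ and $f=xf_1+yf_2$. Let
$w=(w_0,w_1,w_2,w_3)$ be in the kernel of $\psi$, so that $Qw_1=Pw_2$.
We put $u=P^{-1}w_1$ if $x\neq0$, and $u=Q^{-1}w_2$ otherwise. As $P$
and $Q$ commute, in both cases $(w_1,w_2)=(Pu,Qu)$. After subtracting
$\varphi(0,u)$ from $w$, we may thus assume $w_1=w_2=0$. Then
$$fw_0=\ell w_3.$$
By lemma \ref{choice}(2), $f$ is injective on the fibre at the zero of
$\ell$, so $w_0$ vanishes at that point. Hence $w_0=\ell h$ for some
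$h\in\HH^0(\cA)$. Dividing by $\ell$ we get $w_3=fh$, that is,
$w=\varphi(h,0)$.

Lemma \ref{reduction} now applies, with $r_0=a+b+k-2$.
\end{proof}

The statements of the introduction follow by choosing $a$, $b$ and
$m$.

\begin{proof}[Proof of theorem \ref{main.thm}]
Let $a$ attain the maximum in the definition of $N_k(j)$. Given
$0\le n\le N_k(j)$, we put
$$b=\min\left\{j-a,\ \left\lfloor\frac n{a+1}\right\rfloor\right\},
\qquad m=n-(a+1)b\ge 0.$$
If $b=j-a$, then $m\le\sigma_k(a)$ by the choice of $a$. Otherwise
$m\le a\le\sigma_k(a)$. In both cases $a+b+k-2\le j+k-2=r$, and
theorem \ref{construction} gives a complex of type $(n,r)$.

For the second assertion, note that the first term of $\sigma_k(a)$ is
$a$ and the other ones are at least $1$. Hence, for every
$1\le a\le j$,
$$N_k(j)\ge(a+1)(j-a)+2a-1=(a+1)(j-a+2)-3.$$
The two factors on the right have sum $j+3$. Taking
$a=\lfloor(j+1)/2\rfloor$ we obtain
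\begin{equation}\label{uniform}
N_k(j)\ge\left\lfloor\frac{(j+3)^2}4\right\rfloor-3,
\end{equation}
and $j+3=r+5-k$.
\end{proof}

\begin{proof}[Proof of corollary \ref{main.cor}]
If $r\le k-2$, only the type $(0,r)$ is predicted, and it exists. So
let $j=r+2-k\ge1$; the conjectured bound is $\binom{j+1}2$.

For $j=1,2,3$ the right side of (\ref{uniform}) is $1,3,6$, which is
$\binom{j+1}2$. For $j\ge4$ it is at least $9$. This proves (1).

For every $j\ge 1$ it is at least $(j^2+6j-4)/4>(j^2+j)/4$, which
proves (2).

Finally, comparison with an integral gives
$\sigma_k(a)\ge a^2/(2k-2)$. Taking
$a=\lfloor(k-1)j/(2k-3)\rfloor$ we find
$$N_k(j)\ge a(j-a)+\frac{a^2}{2k-2}
=\frac{k-1}{2k-3}\cdot\frac{j^2}2+O(j),$$
and (3) follows.
\end{proof}

Together with lemma \ref{hilbert.burch}, the theorem has the following
geometric form.

\begin{corol}
Let $k\ge3$ and $r\ge k-1$. For every integer $d$ with
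$$\binom{r+1}2-N_k(r+2-k)\le d\le\binom{r+1}2$$
there is a locally Cohen--Macaulay subscheme of $\PP^k$, of
codimension two and degree $d$, whose ideal is generated in degree $r$
and has a linear resolution of length at most two.
\end{corol}

\begin{remark}\label{limit}
The extremal types $(3,k)$ and $(6,k+1)$ are obtained with $b=1$ from
$$\cA=\OO(1),\ \cB=\OO\qquad\text{and}\qquad
\cA=\OO(2),\ \cB=\OO(1)\oplus\OO.$$
For the next extremal type, $(10,k+2)$, it is natural to try
$\cA=\OO(3)$ and $\cB=\OO(2)\oplus\OO(1)\oplus\OO$, with
$h^0(\cC)=k+5$. This choice fails for every $k\ge 4$.

Indeed, $e_{01}$ is now a constant. On the hyperplane $e_{01}=0$, the
map $\Phi_v$ sends the $9$-dimensional space
$\HH^0(\OO(3)\oplus\OO(2)\oplus\OO(1))$ into $\HH^0(\cC)$. This
restriction has a kernel on a cone of codimension at most
$(k+5)-9+1=k-3$ in the hyperplane. Thus $D$ has codimension at most
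$k-2$ in $M$, and no choice of $v_1,\dots,v_{k-1}$ makes $\varphi$
injective everywhere. We do not know whether a complex of type
$(10,k+2)$ exists for $k\ge4$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
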